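\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Int}{Int}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[The free product formula]{An elementary proof of the free product
formula for topological complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, by shrinking an open cover, of the
Dranishnikov--Sadykov formula
\[
  \TC(G\ast H)=\max\{\TC(G),\TC(H),\cd(G\times H)\}.
\]
With one further step the proof applies to all discrete groups.
\end{abstract}

\maketitle

\section{Introduction}

For a path-connected space $X$, one writes $\cat X\le n$ if $X$ is a union
of $n+1$ open sets whose inclusions into $X$ are null-homotopic. A
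\emph{motion planner} on a set $U\subset X\times X$ is a continuous choice,
for $(x,y)\in U$, of a path in $X$ from $x$ to $y$. Equivalently, it is a
homotopy between the two projections $U\to X$. Following Farber~\cite{Fa},
one writes $\TC X\le n$ if $X\times X$ is a union of $n+1$ open sets
carrying motion planners. These conditions define the (reduced)
\emph{Lusternik--Schnirelmann category} and \emph{topological complexity}
of $X$. Either may be infinite.

The two numbers depend only on the homotopy type of
$X$~\cite{CLOT},~\cite{Fa}. In particular, $\TC(G)=\TC(BG)$ is an invariant
of a discrete group $G$, where $BG$ is any CW complex of type $K(G,1)$. The
category of $BG$ is the cohomological dimension $\cd(G)$, by a classical
result~\cite{EG},~\cite{St},~\cite{Sw}.

\begin{theorem}[Eilenberg--Ganea, Stallings, Swan]\label{th:EG}
Every group $G$ satisfies $\cat BG=\cd(G)$. If $\cd(G)\ne 2$, then $BG$ can
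be chosen of dimension $\cd(G)$.
\end{theorem}

A group with no classifying space of dimension $\cd(G)$ is called a
\emph{counterexample to the Eilenberg--Ganea conjecture}.

Free products were used by Rudyak~\cite{Ru} to realize all values of
$\TC(G)$ between $\cd(G)$ and $2\cd(G)$. Their topological complexity was
then determined by Dranishnikov and Sadykov~\cite[Theorem 2]{DS}. The
purpose of this note is to give a simpler proof of their result.

\begin{theorem}[Dranishnikov--Sadykov]\label{th:main}
Let $G$ and $H$ be groups, neither of which is a counterexample to the
Eilenberg--Ganea conjecture. Then
\[
  \TC(G\ast H)=\max\{\TC(G),\TC(H),\cd(G\times H)\}.
\]
\end{theorem}

The proof works directly with the open sets in the definition of $\TC$. One
lemma on covers takes the place of the fiberwise joins, Schwarz's theorem,
the connectivity estimate and the obstruction-theoretic pasting of sections
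used in~\cite{DS}. Theorem~\ref{th:EG} serves only to rewrite
$\cd(G\times H)$ as a category.

In the last section, which is not needed for Theorem~\ref{th:main}, we
remove the hypothesis on the groups.

\begin{theorem}\label{th:all}
The formula of Theorem~\ref{th:main} holds for all groups $G$ and $H$.
\end{theorem}

REMARK. A counterexample to the Eilenberg--Ganea conjecture has recently
been announced~\cite{OA}; nothing below depends on it.
Theorem~\ref{th:all} is not stated in~\cite{DS}, but it can also be
extracted from the refined wedge theorem in Section~5 of that paper. An
analogue for the distributional topological complexity of torsion-free
groups appears in~\cite{Dr2}.

\section{The formula for a wedge}

As in~\cite{DS}, the formula for groups comes from one for spaces. Wedges
are formed at vertices $x_0\in X$ and $y_0\in Y$.

\begin{theorem}\label{th:wedge}
Let $X$ and $Y$ be connected CW complexes, and put
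\[
  n=\max\{\TC X,\TC Y,\cat(X\times Y)\}.
\]
Then $\TC(X\vee Y)\ge n$. Equality holds if $\dim X<n$ and $\dim Y<n$.
\end{theorem}

The inequality is due to Dranishnikov~\cite[Theorem 3.6]{Dr1}, and the
equality to Dranishnikov and Sadykov. Both are proved in
Section~\ref{s:wedge}.

The square of $X\vee Y$ is the union of $X\times X$, $X\times Y$,
$Y\times X$ and $Y\times Y$, and $n+1$ motion planners suffice on each
piece. The difficulty is that the pieces overlap, and the planners need not
agree there. (The preprint~\cite{Za} asserts the equality with no
restriction on dimension. Its argument assumes that any two pieces meet in
one point, whereas the first two meet in a copy of $X$.)

We never compare two planners. Instead we put an edge between $X$ and $Y$
and cut it at the midpoint. The four pieces become disjoint open sets, so
their planners combine for free. The rest of the square has a neighborhood
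of dimension at most $n$, and Lemma~\ref{l:cover} shows that such a
remainder costs no additional open set.

The dimension count behind this is that of~\cite{DS}, and inserting an edge
is a case of the double mapping cylinder used there for amalgamated
products. Also close to our argument is the combination theorem of
Capovilla, Li and L\"oh~\cite[Theorem 1.3]{CLL}, which likewise estimates
the vertex pieces by category and the rest by dimension. It rests on
equivariant nerves and a blow-up construction for group actions, and it
reaches $\TC$ through the description by families of subgroups found
in~\cite{FGLO}. None of these tools is needed here.

\section{Preliminaries}

\subsection{Covering dimension}
A family of sets $\{V_i\}_{i\in I}$ has \emph{multiplicity} at most $m$ if
each point lies in $V_i$ for at most $m$ indices $i$. We use two facts of
general topology.
\begin{itemize}
\item[(P)] A product of two CW complexes is paracompact~\cite{Ce}.
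\item[(D)] A CW complex of dimension at most $n$ has covering dimension at
most $n$. That is, for each open cover $\{U_i\}_{i\in I}$ there is an open
cover $\{V_i\}_{i\in I}$ of multiplicity at most $n+1$ with
$V_i\subset U_i$; see \cite[\S1.5]{FP} and \cite[\S3.2]{En}.
\end{itemize}

\subsection{Shrinking covers}
Given a map $p\colon E\to B$, call an open set $U\subset B$ \emph{good} if
$p$ has a continuous section over $U$. Open subsets of good sets are good,
and so are unions of pairwise disjoint good sets.

The next lemma is a relative form of the classical bound for the genus of a
fibration by the dimension of its base~\cite{Sch}. Both steps of its proof
are standard devices; the second is usually attributed to Milnor (compare
\cite[Appendix A]{CLOT}).

\begin{lemma}\label{l:cover}
Let $B$ be a paracompact Hausdorff space in which every point has a good
neighborhood. Suppose that
\[
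  B=U_0\cup\dots\cup U_n\cup\Int F,
\]
where $U_0,\dots,U_n$ are good and the closed subspace $F$ is a CW complex
of dimension at most $n$. Then $B$ is a union of $n+1$ good sets.
\end{lemma}

\begin{proof}
Complete $U_0,\dots,U_n$ to a cover $\{U_i\}_{i\in I}$ of $B$ by adding good
subsets of $\Int F$. By (D), $F$ has a cover of multiplicity at most $n+1$
by relatively open sets $V_i\subset U_i\cap F$. Since $F\setminus V_i$ is
closed in $B$, the set
\[
  U_i'=U_i\setminus(F\setminus V_i)
\]
is good. On $F$ it coincides with $V_i$. Outside $F$ it coincides with
$U_i$, and there only the indices $0,\dots,n$ occur. Hence $\{U_i'\}$ is a
cover of $B$ of multiplicity at most $n+1$.

Take a locally finite partition of unity $\{\varphi_i\}$ with $\varphi_i=0$
outside $U_i'$. For a finite nonempty $S\subset I$, let
\[
  O_S=\{b\in B\mid \varphi_i(b)>0\text{ and }\varphi_i(b)>\varphi_j(b)
  \text{ for all } i\in S,\ j\notin S\}.
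\]
This set is open by local finiteness, and it is good because it lies in
$U_i'$ for $i\in S$. If $S\ne T$ have the same size, choose
$i\in S\setminus T$ and $j\in T\setminus S$. Then $\varphi_i>\varphi_j$ on
$O_S$ and $\varphi_j>\varphi_i$ on $O_T$, so $O_S\cap O_T=\emptyset$.
Therefore the $n+1$ sets
\[
  \bigcup_{|S|=k}O_S,\qquad k=1,\dots,n+1,
\]
are good. They cover $B$, since a point $b$ lies in $O_S$ for
$S=\{i\mid\varphi_i(b)>0\}$, and this $S$ has at most $n+1$ elements.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{s:main}

The reduction to Theorem~\ref{th:wedge} follows~\cite[Section 4]{DS}.

\begin{proposition}\label{p:gap}
If $G$ and $H$ are nontrivial and $\cd(G\times H)$ is finite, then both
$\cd(G)$ and $\cd(H)$ are smaller than $\cd(G\times H)$.
\end{proposition}

\begin{proof}
Passing to a subgroup does not raise $\cd$, and groups of finite $\cd$ are
torsion-free~\cite[VIII.2]{Br}. So $d=\cd(G)$ is finite and $G\times H$
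contains $G\times\Z$. Choose a $G$-module $M$ with $H^d(G;M)\ne0$, and let
$\Z$ act on it trivially. Then
\[
  H^{d+1}(BG\times S^1;M)\cong H^{d+1}(G;M)\oplus H^d(G;M)\ne0 .
\]
Thus $d<\cd(G\times\Z)\le\cd(G\times H)$. The same applies to $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Choose $X=BG$ and $Y=BH$ of dimensions $\cd(G)$ and $\cd(H)$. Then
$X\vee Y\simeq B(G\ast H)$ and $X\times Y\simeq B(G\times H)$. By
Theorem~\ref{th:EG}, the right-hand side of the formula is the number $n$ of
Theorem~\ref{th:wedge}, so $\TC(G\ast H)\ge n$. The opposite inequality is
immediate if $n=\infty$ or if one of the groups is trivial. Otherwise
Proposition~\ref{p:gap} gives $\dim X<n$ and $\dim Y<n$, and
Theorem~\ref{th:wedge} gives equality.
\end{proof}

\section{Proof of Theorem~\ref{th:wedge}}\label{s:wedge}

\subsection*{The lower bound}
This is the argument of~\cite{Dr1} and~\cite{DS}, written for open sets. Let
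$r_X$ and $r_Y$ be the retractions of $X\vee Y$ onto $X$ and $Y$ that
collapse the other summand. Let $s$ be a motion planner on an open set
$U\subset(X\vee Y)^2$. Composing its paths with $r_X$ gives a motion planner
for $X$ on $U\cap(X\times X)$, and likewise for $Y$. Moreover, the homotopy
\[
  ((x,y),t)\longmapsto\bigl(r_X(s(x,y)(t)),\ r_Y(s(x,y)(1-t))\bigr)
\]
contracts $U\cap(X\times Y)$ to $(x_0,y_0)$ within $X\times Y$. Applying this
to each member of a cover, we see that $\TC X$, $\TC Y$ and
$\cat(X\times Y)$ are all at most $\TC(X\vee Y)$.

\subsection*{The upper bound}
We may assume that $n$ is finite. Join disjoint copies of $X$ and $Y$ by an
edge $J$ from $x_0$ to $y_0$, and let $c$ be its midpoint. The complex
\[
  W=X\cup J\cup Y
\]
is homotopy equivalent to $X\vee Y$. Let $p\colon W^{[0,1]}\to W\times W$ be
the endpoint map, so that the good sets are the open sets carrying motion
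planners.

An open set that is contractible in $W\times W$ is good: its two projections
to $W$ are null-homotopic, hence homotopic to each other. Since CW complexes
are locally contractible, every point of $W\times W$ has a good
neighborhood.

\begin{lemma}\label{l:four}
Whatever the dimensions of $X$ and $Y$, the set $(W\setminus\{c\})^2$ is a
union of good sets $U_0,\dots,U_n$.
\end{lemma}

\begin{proof}
The two components $X'$ and $Y'$ of $W\setminus\{c\}$ are open and
deformation retract onto $X$ and $Y$. So $(W\setminus\{c\})^2$ is the
disjoint union of the open sets
\[
  X'\times X',\qquad Y'\times Y',\qquad X'\times Y',\qquad Y'\times X'.
\]
Each of them is a union of $n+1$ good sets: the first two because
$\TC X',\TC Y'\le n$, and the last two because $\cat(X'\times Y')\le n$. Let
$U_i$ be the union of the $i$-th members of these four covers. It is a
disjoint union of good sets, hence good.
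\end{proof}

Now suppose that $\dim X<n$ and $\dim Y<n$. Then $n>0$, so $X$ and $Y$ are
not both points, and $\dim W=\max\{\dim X,\dim Y\}\le n-1$. The closed
subspace
\[
  F=(J\times W)\cup(W\times J)
\]
of $W\times W$ is therefore a CW complex of dimension at most $n$. Its
interior contains every pair with a coordinate equal to $c$, so
\[
  W\times W=U_0\cup\dots\cup U_n\cup\Int F .
\]
By (P) and Lemma~\ref{l:cover}, $\TC(X\vee Y)=\TC W\le n$. This proves
Theorem~\ref{th:wedge}, and with it Theorem~\ref{th:main}. \qed

\section{Arbitrary groups}

For the remaining groups we apply the same two lemmas to a skeleton of $W$.

\begin{proof}[Proof of Theorem~\ref{th:all}]
Let $X=BG$ and $Y=BH$ be any classifying complexes, and let $n$ be the
right-hand side of the formula. As in Section~\ref{s:main}, it suffices to
show that $\TC W\le n$ when $n$ is finite and both groups are nontrivial. By
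Theorems~\ref{th:EG} and~\ref{th:main}, we may also assume that one of the
groups has cohomological dimension $2$. Proposition~\ref{p:gap} then shows
that $n\ge3$ and that
\[
  H^k(W;M)\cong H^k(X;M)\oplus H^k(Y;M)=0\qquad(k\ge n)
\]
for every local coefficient system $M$ on $W$.

Let $K$ be the $(n-1)$-skeleton of $W$, and replace the inclusion $K\to W$
by a fibration. Its fiber $\Phi$ is $(n-2)$-connected, in particular simply
connected. The obstructions to a section lie in the groups
$H^k(W;\pi_{k-1}\Phi)$ with $k\ge n$ \cite[Chapter VI]{Wh}, and these groups
vanish. Hence the identity of $W$ is homotopic to a map $f\colon W\to W$
with image in $K$.

Apply Lemma~\ref{l:cover} to the restriction of $p$ over $B=K\times K$, with
the sets $U_i\cap B$ from Lemma~\ref{l:four} and with
$F=(J\times K)\cup(K\times J)$. We obtain an open cover $O_0,\dots,O_n$ of
$K\times K$ such that the two projections $O_i\to W$ are homotopic for each
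$i$. The open sets $(f\times f)^{-1}(O_i)$ cover $W\times W$, and on each of
them the projections $q_1,q_2$ to $W$ satisfy
\[
  q_1\simeq f\circ q_1\simeq f\circ q_2\simeq q_2 .
\]
Thus $\TC W\le n$.
\end{proof}

\end{document}
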